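\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vcd}{vcd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[The plus construction beyond good groups]{Four-manifolds and the plus construction\\ beyond good groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
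\subjclass[2020]{57K40, 57N70, 20F55}
\keywords{4-manifolds, plus construction, perfect subgroup, aspherical manifold}

\begin{document}

\begin{abstract}
We show that the plus construction can be carried out among compact topological $4$-manifolds whenever the subgroup to be killed is the normal closure of a finitely generated perfect group, and also for a larger class of perfect subgroups. In contrast with the theorem of Freedman and Quinn, the quotient need not be a good group. As an application, every torsion-free subgroup of finite index in a Coxeter group of virtual cohomological dimension two is the fundamental group of a compact aspherical $4$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

We prove that a finitely generated perfect subgroup of the fundamental group of a compact topological $4$-manifold can be killed without changing the homology, whatever the resulting quotient group may be.

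The plus construction kills a perfect normal subgroup $P$ of the fundamental group of a space by attaching $2$-cells and $3$-cells. For a compact manifold of dimension at least five, and $P$ the normal closure of a finite set, the cells can be taken to be handles, so the result is again a manifold \cite{Ker,Hau}. In dimension four the attaching spheres of the $3$-handles need not embed. Freedman and Quinn overcame this in the topological category, provided that the quotient by $P$ is a \emph{good} group \cite[Theorem~11.1A]{FQ}. Groups of subexponential growth are good \cite{FT1,KQ}, and Krushkal has recently shown that all amenable groups are good \cite{Kru}.

Their hypothesis would have been superfluous had all groups been good. However, it has now been shown that no group containing a nonabelian free group is good \cite{OA1}, and that there is a finite aspherical $4$-dimensional Poincar\'e complex with no manifold model \cite{OA2}. This leaves the problem of whether the plus construction can be performed over groups for which disc embedding fails. We solve it for a large class of subgroups $P$, with no condition on the quotient. The terms in the statement are defined in Section~\ref{sec:definitions}.

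\begin{theoremalph}\label{thm:plus}
Let $M$ be a compact, connected, topological $4$-manifold. Then $M$ admits a plus construction with respect to a normal subgroup $P$ of $\pi_1(M)$, provided that
\begin{enumerate}[(i)]
\item\label{item:fg} $P$ is the normal closure of a finitely generated perfect subgroup; or, more generally,
\item\label{item:omega} $P$ is the normal closure of a finite set and is $\omega$-perfect.
\end{enumerate}
\end{theoremalph}

For such kernels, a homological solution of a surgery problem can therefore be improved to a solution up to homotopy.

\begin{corollary}\label{cor:surgery}
Let $X$ be a connected CW complex with finitely presented fundamental group $\pi$. Let $f\colon M\to X$ be a map from a compact, connected $4$-manifold that induces an isomorphism on homology with $\Z\pi$ coefficients. If the kernel of $\pi_1(M)\to\pi$ is $\omega$-perfect, then there are a compact $4$-manifold $M^+$ with $\partial M^+=\partial M$ and a homotopy equivalence $M^+\to X$ that agrees with $f$ on the boundary.
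\end{corollary}

\subsection{Plus constructions and $\omega$-perfect groups}\label{sec:definitions}

\begin{definition}\label{def:plus}
Let $M$ be a compact, connected $4$-manifold, let $P$ be a normal subgroup of $\pi_1(M)$, and put $\pi:=\pi_1(M)/P$. A \emph{plus construction} on $M$ with respect to $P$ is a compact topological cobordism $W$, relative to the boundary, from $M$ to a $4$-manifold $M^+$, such that
\begin{enumerate}[(a)]
\item $\pi_1(M)\to\pi_1(W)$ is surjective with kernel $P$;
\item $H_*(W,M;\Z\pi)=0$; and
\item the inclusion $M^+\to W$ is a homotopy equivalence.
\end{enumerate}
\end{definition}

Thus $M^+$ is a manifold, with the same boundary as $M$, in the homotopy type of Quillen's plus construction.

We write $Q_1:=Q$ and $Q_{n+1}:=[Q_n,Q]$ for the lower central series of a group $Q$, and $Q_\omega:=\bigcap_n Q_n$.

\begin{definition}\label{def:omega}
For a group $P$, let $\omega(P)$ be the union of the subgroups $\varphi(Q_\omega)$, taken over all finitely presented groups $Q$ and all homomorphisms $\varphi\colon Q\to P$. We call $P$ \emph{$\omega$-perfect} if $\omega(P)=P$.
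\end{definition}

An $\omega$-perfect group is perfect. Every \emph{locally perfect} group, that is, every directed union of finitely generated perfect groups, is $\omega$-perfect. See Lemma~\ref{lem:omega} for both statements. There are also nontrivial $\omega$-perfect groups whose finitely generated perfect subgroups are all trivial (Example~\ref{ex:baumslag}).

\subsection{Aspherical $4$-manifolds and the D(2) problem}

Every finite $2$-complex thickens to a $4$-manifold. Mannan showed that every finite $3$-complex satisfying Wall's condition D(2) is obtained, up to homotopy, by a plus construction on a finite $2$-complex \cite{Man}. Theorem~\ref{thm:plus} lets us thicken such a complex without deciding whether it has the homotopy type of a $2$-complex.

\begin{corollary}\label{cor:complex}
Let $K$ be a finite connected $2$-complex, and let $P\subseteq\pi_1(K)$ be the normal closure of a finite set. If $P$ is $\omega$-perfect, then the plus construction $K^+$ with respect to $P$ is homotopy equivalent to a compact, orientable $4$-manifold. Moreover $\pi_1(K)/P$ is the fundamental group of a closed, orientable $4$-manifold with Euler characteristic $2\chi(K)$.
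\end{corollary}

Davis and Hillman ask whether every finitely presented group of cohomological dimension two is the fundamental group of a compact aspherical $4$-manifold \cite[Section~13, Q1]{DH}. The answer is clear for groups with a finite $2$-dimensional classifying space. The natural test cases are therefore the finite index subgroups of Coxeter groups that Bestvina proposed as counterexamples to the Eilenberg--Ganea conjecture \cite{Bes}. We answer the question for all of them.

\begin{theoremalph}\label{thm:coxeter}
Let $\pi$ be a torsion-free subgroup of finite index in a finitely generated Coxeter group of virtual cohomological dimension two. Then $\pi$ is the fundamental group of a compact, orientable, aspherical topological $4$-manifold.
\end{theoremalph}

This applies, for instance, to a right-angled Coxeter group whose nerve is an arbitrary finite acyclic flag $2$-complex. If the nerve embeds in a homology $3$-sphere, one can instead apply Davis's reflection construction \cite{Dav} to the contractible $4$-manifold that the homology sphere bounds. A $2$-complex with a nonplanar vertex link admits no such piecewise linear embedding.

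In Example~\ref{ex:BT} we apply Corollary~\ref{cor:complex} to a D(2) complex of Bridson and Tweedale \cite{BT}.

\subsection{The role of the hypotheses}

If a plus construction exists, then $P$ is perfect, and it is the normal closure of a finite set because $\pi$ is finitely presented.

The topological category is essential even when $\pi$ is trivial. Let $\Sigma$ be the Poincar\'e sphere, let $M=\Sigma\times[0,1]$, and let $P=\pi_1(M)$. Removing a neighbourhood of an arc from $M^+$ leaves a contractible manifold with boundary $\Sigma\#{-\Sigma}$. By a theorem of Taubes no such manifold is smooth \cite{Tau}.

Theorem~\ref{thm:plus} does not cover every perfect subgroup: Example~\ref{ex:limit} gives one that is the normal closure of a single element and is not $\omega$-perfect. We do not know the answer to the following question.

\begin{question}
Does a plus construction exist for every perfect $P$ that is the normal closure of a finite set?
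\end{question}

\subsection{Deep commutators and the proof of Theorem~\ref{thm:plus}}

As in high dimensions, we begin by surgering circles that normally generate $P$. This creates hyperbolic pairs in the second homotopy group, which must then be removed. Freedman and Quinn showed that this is possible over any fundamental group if the pairs are represented by spheres whose union is \emph{$\pi_1$-null}, meaning that every loop in the union is null-homotopic in the ambient manifold \cite[Chapter~6]{FQ}. Freedman and Teichner extended this to $\pi_1$-null surgery kernels lying in the intersection of all the terms of Dwyer's filtration \cite{FT2}.

In Proposition~\ref{prop:null} we produce $\pi_1$-null spheres from classes in one finite term of this filtration. The depth required is the number of translates met by a certain open set in the universal cover. The mechanism is due to Freedman and Teichner \cite{FT1,FT2}, and builds on Milnor's link homotopy \cite{Mil}: one colours sheets by group elements, and makes the fundamental group of their complement nilpotent by finger moves between sheets of the same colour.

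Ordinarily this does not help over a group of exponential growth, since increasing the depth also increases the number of colours. The new step is to fix the open set, and hence the number of colours, \emph{before} choosing the circles. For $\omega$-perfect $P$ the circles can then be homotoped arbitrarily far down the lower central series of a fixed free group, by homotopies that stay inside the set already chosen.

\subsection{Further remarks}

\subsubsection*{Uniqueness}
If $W$ and $W'$ are two plus constructions on $M$ with respect to $P$, then $W\cup_M W'$ is an $h$-cobordism relative to the boundary. So $M^+$ is unique up to $h$-cobordism.

\subsubsection*{Homology spheres and knot groups}
If $M$ is closed and oriented, then $M$ and $M^+$ have the same integral homology and signature. Hence the class of fundamental groups of topological homology $4$-spheres is closed under the quotients in Theorem~\ref{thm:plus}. Corollary~\ref{cor:surfaces} gives the same conclusion for the groups of locally flat $2$-knots and of slice discs.

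\subsubsection*{Organisation of the paper}
Section~\ref{sec:conventions} fixes conventions and records the results from \cite{FQ} that we use. Section~\ref{sec:omega} contains the elementary properties of $\omega$-perfect groups. In Section~\ref{sec:null} we construct $\pi_1$-null spheres, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:plus}. The corollaries and Theorem~\ref{thm:coxeter} are deduced in Section~\ref{sec:applications}, and Section~\ref{sec:examples} contains the examples.

\section{Conventions}\label{sec:conventions}

Manifolds are topological, and need not be orientable, unless we say otherwise. Homology has integer coefficients when none are shown, and $[a,b]:=aba^{-1}b^{-1}$. The complement of an interior point in a connected $4$-manifold has a smooth structure \cite[Theorem~8.2]{FQ}. Our general position arguments take place in such a complement.

Let $N$ be a connected manifold with fundamental group $\pi$ and universal cover $\wt N$. We call a subset $E\subseteq\wt N$ \emph{displaced} if $gE\cap E=\emptyset$ for every $g\in\pi\sm\{1\}$. A compact displaced set has a displaced neighbourhood. It projects homeomorphically to its image in $N$, and so that image is $\pi_1$-null.

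We use Casson's calculation of the effect of a finger move \cite[Lecture~I]{Cas}; see also \cite[Section~1.5]{FQ}. Let $m$ and $m'$ be meridians of a generically immersed surface in a $4$-manifold, and let $w$ be an element of the fundamental group of its complement. A finger move between the corresponding sheets, along an arc determined by $w$, changes the fundamental group of the complement by imposing the relation $[m,wm'w^{-1}]=1$.

Our one application of Freedman's theory in the proof of Theorem~\ref{thm:plus}, apart from smoothing, is the following result. It has no hypothesis on the fundamental group.

\begin{theorem}[Freedman--Quinn {\cite[Theorem~6.1]{FQ}}]\label{thm:FQ}
Let $A_1,B_1,\dots,A_k,B_k$ be generically immersed $2$-spheres with trivial normal bundles in the interior of a compact $4$-manifold $N$, and suppose that their union is $\pi_1$-null. Suppose that, apart from one point of $A_i\cap B_i$ for each $i$, all their intersections and self-intersections can be paired by Whitney discs. Then there is an $s$-cobordism $C$, relative to the boundary, from $N$ to a manifold $N'$ with the following property. There are locally flat, framed, embedded spheres $A_i',B_i'\subseteq N'$, homotopic in $C$ to $A_i,B_i$, whose only intersections are one transverse point of $A_i'\cap B_i'$ for each $i$.
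\end{theorem}

The Whitney discs in the hypothesis may be immersed and may meet the spheres.

\section{$\omega$-perfect groups}\label{sec:omega}

\begin{lemma}\label{lem:omega}
Let $P$ be a group.
\begin{enumerate}
\item\label{om1} Every finite subset of $\omega(P)$ lies in $\varphi(Q_\omega)$ for a single finitely presented group $Q$ and a single homomorphism $\varphi\colon Q\to P$.
\item\label{om2} The set $\omega(P)$ is a characteristic subgroup of $P$, contained in $[P,P]$.
\item\label{om3} Every finitely generated perfect subgroup of $P$ is contained in $\omega(P)$.
\item\label{om4} If $P$ is the normal closure, in a group $G$, of a subset of $\omega(P)$, then $P$ is $\omega$-perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many homomorphisms to $P$ combine to give a homomorphism from the free product of their domains. This proves \eqref{om1}, and shows that $\omega(P)$ is a subgroup. The rest of \eqref{om2} is immediate from the definition.

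For \eqref{om3}, write each generator $x_j$ of the subgroup as a product $u_j$ of commutators of words in the generators. The finitely presented group
\[
Q:=\langle x_1,\dots,x_m\mid x_1=u_1,\dots,x_m=u_m\rangle
\]
maps onto the subgroup. It is perfect, so $Q_\omega=Q$.

In the situation of \eqref{om4}, the subgroup $\omega(P)$ is normal in $G$ by \eqref{om2}, so it equals~$P$.
\end{proof}

In particular, condition \eqref{item:fg} of Theorem~\ref{thm:plus} implies condition \eqref{item:omega}.

\section{Representing homology classes by $\pi_1$-null spheres}\label{sec:null}

For a connected space $U$ and $n\geq1$, let $\Phi_n(U)\subseteq H_2(U)$ be the subgroup generated by the classes of maps $\Sigma\to U$ of the following kind. The domain is a closed, connected, oriented surface with a standard symplectic system of curves $a_1,b_1,\dots,a_h,b_h$, and each $a_l$ is mapped into $\pi_1(U)_n$. We allow $h=0$, so spherical classes lie in $\Phi_n(U)$. Up to a shift of index, this is Dwyer's filtration \cite{Dwy,FT2}.

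\begin{proposition}\label{prop:null}
Let $N$ be a smooth, connected $4$-manifold without boundary, with fundamental group $\pi$. Let $U\subseteq N$ be a compact, connected, smooth submanifold of codimension zero that has a homeomorphic lift $\wt U\subseteq\wt N$. Suppose that $\wt U$ lies in a connected open set $O\subseteq\wt N$ such that
\begin{enumerate}
\item $\pi_1(\wt U)\to\pi_1(O)$ is trivial; and
\item there are at most $n$ elements $g\in\pi$ with $gO\cap O\neq\emptyset$.
\end{enumerate}
Then the images in $H_2(\wt N)$ of any finitely many classes in $\Phi_n(\wt U)$ are represented by maps $S^2\to\wt N$ whose images have displaced union.
\end{proposition}

\begin{proof}
We will construct a connected space $V$ with $\pi_1(V)_n=1$ and a map $V\to\wt N$ with displaced image that carries the given classes.

\smallskip
\emph{Step 1: an immersed handlebody.}
Let $Z$ be the $2$-skeleton of a finite CW complex with one vertex that is homotopy equivalent to $U$, and let $\iota\colon Z\to\Int\wt U$ be the resulting map. It induces an isomorphism on fundamental groups, and every map of a surface to $\wt U$ factors through it up to homotopy. So $\iota$ maps $\Phi_n(Z)$ onto $\Phi_n(\wt U)$.

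Attach a new $2$-cell to $Z$ along each $1$-cell. The resulting complex $K$ is simply connected, and by the first hypothesis $\iota$ extends to a map $K\to O$. Project this map to $N$ and put it in general position. The $1$-skeleton is then embedded, and outside a small regular neighbourhood of it the $2$-cells are properly immersed discs with disjoint embedded boundaries and transverse double points.

Thickening the discs, we obtain a simply connected $4$-dimensional handlebody $H\simeq K$, a subhandlebody $H_0\simeq Z$, and an immersion $H\to N$. The immersion has a lift $j\colon H\to\wt N$ with
\[
j(H_0)\subseteq\wt U\qquad\text{and}\qquad j(H)\subseteq O.
\]
Fix a piecewise smooth homotopy equivalence $e\colon Z\to H_0$ with $j\circ e\simeq\iota$.

The immersion is injective except for one plumbing at each double point $p$. This means that there are \emph{squares}
\[
S_p=D_p\times D^2\qquad\text{and}\qquad S_p'=D_p'\times D^2
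\]
in the $2$-handles, where $D_p$ and $D_p'$ are small discs in the interiors of the cores, and an element $g_p\in\pi$, such that
\begin{equation}\label{eq:plumbing}
j|_{S_p}(x,y)=g_p\cdot j|_{S_p'}(y,x)
\end{equation}
for suitable identifications of $D_p$ and $D_p'$ with $D^2$. All the squares are disjoint. Call $p$ \emph{essential} if $g_p\neq1$, and in that case call $g_p$ its \emph{colour}.

Since $j(H)\subseteq O$, there are at most $n-1$ colours. Since $\wt U$ is displaced, at least one of the two squares of an essential double point lies in a $2$-handle that does not belong to $H_0$. Name the squares so that this is true of $S_p$.

For each essential $p$, define a properly embedded disc $c_p\colon D^2\to S_p\subseteq H$ by $c_p(y):=(0,y)$. These discs are disjoint from one another and from $H_0$. We use the same symbol for a disc and its image, and from now on unions over $p$ are taken over the essential double points.

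\smallskip
\emph{Step 2: finger moves within each colour.}
The group $\Gamma^0:=\pi_1(H\sm\bigcup_pc_p)$ is finitely generated. For each colour $g$, let $R_g\subseteq\Gamma^0$ be the normal closure of the meridians $m_p$ of the discs $c_p$ of that colour. As $H$ is simply connected, the subgroups $R_g$ generate $\Gamma^0$. Therefore
\[
\Gamma:=\Gamma^0\Big/\prod_g[R_g,R_g]
\]
is a product of at most $n-1$ abelian normal subgroups. By Fitting's theorem, $\Gamma_n=1$.

A finitely generated nilpotent group is finitely presented. So the kernel of $\Gamma^0\to\Gamma$ is the normal closure of finitely many of the commutators
\[
[m_p,wm_qw^{-1}],\qquad w\in\Gamma^0,\quad g_p=g_q.
\]
Realise each of these by a finger move between $c_p$ and $c_q$ in $H$. By general position, the guiding arcs can be chosen to miss one another and the $2$-dimensional set $e(Z)$. Each square is a tubular neighbourhood of a disc, so we can also arrange that the arcs miss every square other than the $S_p$ with $p$ essential.

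We obtain properly immersed discs $c_p'$ with the following properties.
\begin{enumerate}[(a)]
\item\label{fa} The disc $c_p'$ is homotopic to $c_p$ in $H$, relative to its boundary.
\item\label{fb} The discs $c_p'$ and $c_q'$ are disjoint unless $g_p=g_q$.
\item\label{fc} The discs miss $e(Z)$, all the squares $S_q'$, and both squares of each inessential double point.
\item\label{fd} $\pi_1(H\sm\bigcup_pc_p')\cong\Gamma$.
\end{enumerate}

\smallskip
\emph{Step 3: a map with displaced image.}
Put
\[
H^-:=H\sm\bigcup_p\big((\Int D_p'\times D^2)\cup(D_p\times\partial D^2)\big).
\]
For essential $p$, exactly one of the points $(x,y)\in S_p$ and $(y,x)\in S_p'$ lies in $H^-$: the first if $y\in\Int D^2$, and the second otherwise. Hence $j(H^-)$ is displaced. Now define
\[
E_1:=H^-\sm\bigcup_pc_p'\qquad\text{and}\qquad V:=E_1\cup\bigcup_p\,(D_p'\times\{0\}).
\]
The square $S_p'$ deformation retracts to $(\partial D_p'\times D^2)\cup(D_p'\times\{0\})$, and the sets $D_p\times\partial D^2$ lie in $\partial H$. Using \eqref{fc}, it follows that the inclusion $V\to H\sm\bigcup_pc_p'$ is a homotopy equivalence. In particular $\pi_1(V)_n=1$, by \eqref{fd}.

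Define $\psi\colon V\to\wt N$ to agree with $j$ on $E_1$, and on $D_p'\times\{0\}$ set
\[
\psi(y,0):=g_p^{-1}\cdot j(c_p'(y)).
\]
By \eqref{eq:plumbing}, the same formula with $c_p$ in place of $c_p'$ describes $j$ on $D_p'\times\{0\}$. Together with \eqref{fa}, this shows that $\psi$ is well defined, continuous, and homotopic to $j|_V$.

We claim that $\psi(V)$ is displaced. For each colour $g$, let $E_g$ be the union of the sets $c_p'(\Int D^2)$ with $g_p=g$. By \eqref{fb} and \eqref{fc}, the sets $E_g$ and $E_1$ are pairwise disjoint subsets of $H^-$. The restriction of $j$ to $H^-$ identifies only points of the squares of inessential double points, and these squares lie in $E_1$. So the sets $j(E_g)$ and $j(E_1)$ are pairwise disjoint too. Letting $g$ run over the colours and $1$, we have
\[
\psi(V)=\bigcup_g g^{-1}\cdot j(E_g).
\]
Suppose that $\psi(V)$ meets $h\cdot\psi(V)$. Then $j(E_g)$ meets $gh(g')^{-1}\cdot j(E_{g'})$ for some $g$ and $g'$. Since $j(H^-)$ is displaced, $gh(g')^{-1}=1$. Thus $j(E_g)$ meets $j(E_{g'})$, which forces $g=g'$ and therefore $h=1$. This proves the claim.

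\smallskip
\emph{Step 4: the spheres.}
By \eqref{fc}, the map $e$ lands in $H\sm\bigcup_pc_p'$, so it is homotopic there to a map $e'\colon Z\to V$. Then
\[
\psi\circ e'\simeq j\circ e'\simeq j\circ e\simeq\iota
\]
as maps to $\wt N$. Hence the image of $\Phi_n(\wt U)$ in $H_2(\wt N)$ is contained in $\psi_*(\Phi_n(V))$.

Because $\pi_1(V)_n=1$, the curves $a_l$ on a surface representing a generator of $\Phi_n(V)$ are null-homotopic in $V$. Surgering the surface along them shows that its class is spherical. So every class in $\Phi_n(V)$ is represented by a map $S^2\to V$. Composing these maps with $\psi$ gives the required spheres.
\end{proof}

\section{Proof of Theorem~\ref{thm:plus}}\label{sec:proof}

By Lemma~\ref{lem:omega} it suffices to treat case \eqref{item:omega}. Put $\pi:=\pi_1(M)/P$ and $\La:=\Z\pi$. Let $M^\circ$ be the complement of a point in $\Int M$, with a smooth structure, and let $\wh M$ be the covering space of $M^\circ$ with fundamental group $P$.

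By Lemma~\ref{lem:omega}\,\eqref{om1} there are a finitely presented group $Q$, a homomorphism $\varphi\colon Q\to P$, and elements $r_1,\dots,r_k\in Q_\omega$ whose images normally generate $P$ in $\pi_1(M)$. Let $Y$ be a finite presentation complex for $Q$, let $T$ be its $1$-skeleton, and let $F:=\pi_1(T)$, a free group with basis $x_1,\dots,x_m$.

Choose a map $f\colon Y\to M^\circ$ that induces $\varphi$ and embeds $T$, and let $U$ be a regular neighbourhood of $f(T)$. We identify $\pi_1(U)$ with $F$. Since $\varphi(Q)\subseteq P$, the map $f$ has a lift $\wh f\colon Y\to\wh M$, and $U$ has a homeomorphic lift $\wh U$ containing $\wh f(T)$. The translates of $\wh U$ are pairwise disjoint. The group $P$ is perfect, so $\wh M$ is orientable. Thus $U$ is an orientable $1$-handlebody, and we fix a spin structure on it.

The point of the next lemma is that the set $O$ does not depend on the words $v_i$.

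\begin{lemma}\label{lem:region}
There is a connected, relatively compact open set $O\subseteq\wh M$ containing $\wh U$ with the following properties.
\begin{enumerate}
\item\label{reg1} Every translate of $\wh U$ is either contained in $O$ or disjoint from $O$.
\item\label{reg2} Let $v_1,\dots,v_k\in F$ be any elements that map to $r_1,\dots,r_k\in Q$, regarded as loops in $\wh U$. Then the image of $\pi_1(\wh U)\to\pi_1(O)$ lies in the normal closure of the loops $g\cdot v_i$, where $1\leq i\leq k$ and $g\wh U\subseteq O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one choice of elements $w_1,\dots,w_k\in F$ mapping to $r_1,\dots,r_k$. The group $\pi_1(\wh M)=P$ is the normal closure of the loops $g\cdot w_i$ with $g\in\pi$. So there is a finite set $J\subseteq\pi$, which we take to contain $1$, such that each of the loops $x_1,\dots,x_m$ in $\wh U$ is homotopic in $\wh M$ to a product of conjugates of the loops $g\cdot w_i^{\pm1}$ with $g\in J$.

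Choose a compact connected subset of $\wh M$ that contains these $m$ homotopies, together with $g\wh U$ and $g\wh f(Y)$ for all $g\in J$. Add to it the finitely many translates of $\wh U$ that it meets. Let $O$ be a connected, relatively compact open neighbourhood of the result, small enough to miss all other translates of $\wh U$. Then \eqref{reg1} holds.

For any $v_i$ as in \eqref{reg2}, the loops $v_i$ and $w_i$ are homotopic in $Y$. So for $g\in J$ the loops $g\cdot v_i$ and $g\cdot w_i$ are homotopic in $g\wh f(Y)\subseteq O$. This gives \eqref{reg2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Take $O$ from Lemma~\ref{lem:region}, and let $n$ be the number of $g\in\pi$ with $gO\cap O\neq\emptyset$. This number is finite because $O$ is relatively compact.

The surjection $F\to Q$ maps $F_{n+1}$ onto $Q_{n+1}$, and $r_i\in Q_{n+1}$. So we can choose
\[
v_1,\dots,v_k\in F_{n+1}
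\]
mapping to $r_1,\dots,r_k$. Represent their conjugacy classes by disjoint embedded circles $\gamma_1,\dots,\gamma_k\subseteq\Int U$. Frame the circles so that the spin structure on $U$ extends over the traces of the surgeries on them. Let $N$, $N^\circ$ and $U'$ be the results of these surgeries on $M$, $M^\circ$ and $U$, and let $W_1$ be the trace, a cobordism from $M$ to $N$. Then $\pi_1(N)\cong\pi_1(W_1)\cong\pi$.

The universal cover of $N^\circ$ is obtained from $\wh M$ by replacing each translate of $\wh U$ with a copy of $U'$. Let $\wt U'$ be the copy that replaces $\wh U$. By Lemma~\ref{lem:region}\,\eqref{reg1}, the same replacement turns $O$ into a connected open set $O'$, and there are exactly $n$ elements $g\in\pi$ with $gO'\cap O'\neq\emptyset$. The group $\pi_1(O')$ is obtained from $\pi_1(O)$ by killing those lifts of the $\gamma_i$ that lie in $O$, and $\pi_1(\wt U')$ is a quotient of $\pi_1(\wh U)$. So Lemma~\ref{lem:region}\,\eqref{reg2} shows that $\pi_1(\wt U')\to\pi_1(O')$ is trivial. Thus $N^\circ$, $U'$, $O'$ and $n$ satisfy the hypotheses of Proposition~\ref{prop:null}.

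Next we describe the homology created by the surgeries. Let $\alpha_i\in H_2(U')$ be the class of the belt sphere $\{0\}\times S^2$ in the $i$th copy of $D^2\times S^2$. Being spherical, it lies in $\Phi_n(U')$. The exterior of the circles in $U$ has fundamental group $F$. In it, a longitude of $\gamma_i$ is conjugate to $v_i\in[F_n,F]$, and so is a product of commutators each having one entry in $F_n$. The longitude therefore bounds a map of a surface into the exterior, with one curve from each symplectic pair mapping into $F_n$. Cap off this surface with a disc $D^2\times\{\mathrm{pt}\}$ to obtain a class $\beta_i\in\Phi_n(U')$. With suitable orientations,
\[
\alpha_i\cdot\alpha_l=0\qquad\text{and}\qquad\alpha_i\cdot\beta_l=\delta_{il}.
\]
Since $U'$ is spin, $\beta_i\cdot\beta_i$ is even. We simultaneously replace each $\beta_i$ by
\[
\beta_i-\tfrac12(\beta_i\cdot\beta_i)\,\alpha_i-\sum_{l>i}(\beta_i\cdot\beta_l)\,\alpha_l\ \in\ \Phi_n(U'),
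\]
after which $\beta_i\cdot\beta_l=0$ for all $i$ and $l$ as well.

Regard these classes as elements of $\Phi_n(\wt U')$. By Proposition~\ref{prop:null}, their images in the homology of the universal cover are represented by spheres $\wt A_i$ and $\wt B_i$ whose union is displaced. After a small perturbation, their projections $A_i$ and $B_i$ form a generic immersion in $N^\circ$. Add small local kinks so that the signed number of self-intersections of each $\wt A_i$ and each $\wt B_i$ is zero. The union of the lifted spheres is still displaced, so the union of the $A_i$ and $B_i$ is $\pi_1$-null.

Every intersection or self-intersection point of these spheres comes from one of the chosen lifts. The lifts have homological self-intersection zero, so the normal bundles are trivial. After setting aside one positive point of $\wt A_i\cap\wt B_i$ for each $i$, we can arrange the remaining points between any two of the spheres, or of a sphere with itself, in pairs of opposite sign. The corresponding Whitney circles lie in a $\pi_1$-null set and hence bound Whitney discs. Theorem~\ref{thm:FQ} now provides an $s$-cobordism $C$ from $N$ to a manifold $N'$, together with embedded transverse pairs $A_i',B_i'\subseteq N'$.

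Let $W_2$ be the trace of the surgeries on $B_1',\dots,B_k'$, let $M^+$ be their result, and put
\[
W:=W_1\cup_NC\cup_{N'}W_2.
\]
We check the three conditions of Definition~\ref{def:plus}. The cobordism $W_2$ consists of $3$-handles, so $\pi_1(W)\cong\pi_1(W_1)\cong\pi$. This is condition (a).

The homology $H_*(W_1\cup C,M;\La)\cong H_*(W_1,M;\La)$ is concentrated in degree two, where it is free on the $k$ handles of index two. Similarly $H_*(W,W_1\cup C;\La)$ is concentrated in degree three, where it is free on the $k$ handles of index three. Since $B_i'$ is homotopic to $B_i$ in $C$, for suitable lifts of the handles the boundary homomorphism
\[
H_3(W,W_1\cup C;\La)\longrightarrow H_2(W_1\cup C,M;\La)
\]
is given by the equivariant intersection numbers of the $\beta_i$ with the belt spheres $\alpha_l$. These classes are supported in the displaced set $\wt U'$, so the matrix is $(\alpha_l\cdot\beta_i)$, the identity. The exact sequence of the triple gives $H_*(W,M;\La)=0$, which is condition~(b).

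Each $B_i'$ has the embedded dual sphere $A_i'$, so $N'\cong M^+\#k(S^2\times S^2)$ and $\pi_1(M^+)\to\pi_1(W)$ is an isomorphism. By (b), the chain complex $C_*(W,M;\La)$ is contractible. Hence the cohomology of $(W,M)$ vanishes with all local coefficients, and Poincar\'e--Lefschetz duality gives $H_*(W,M^+;\La)=0$. Condition (c) follows from Whitehead's theorem.
\end{proof}

\section{Applications}\label{sec:applications}

Conditions (a) and (b) of Definition~\ref{def:plus} say that $M\to W$ is an acyclic map with kernel $P$ on fundamental groups. We use the universal property of such an inclusion: a map from $M$ to a CW complex that kills $P$ extends over $W$ \cite{HH}. We also note that both ends of $W$ include by integral homology equivalences.

\begin{proof}[Proof of Corollary~\ref{cor:surgery}]
The isomorphism on $H_0(-;\Z\pi)$ shows that $\pi_1(M)\to\pi$ is onto. Its kernel $P$ is the normal closure of a finite set, because $\pi$ is finitely presented. Take a plus construction $W$ from Theorem~\ref{thm:plus}. Extend $f$ constantly along $\partial M\times[0,1]$, and then over $W$ by the universal property. The extension is an isomorphism on fundamental groups and on homology with $\Z\pi$ coefficients, so it is a homotopy equivalence. Its restriction to $M^+$ is the required map.
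\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Let $M$ be an orientable $4$-dimensional handlebody, with handles of index at most two, that is homotopy equivalent to $K$. Its boundary is connected and $\pi_1(\partial M)\to\pi_1(M)$ is onto. Theorem~\ref{thm:plus} gives a compact manifold $M^+\simeq K^+$. The cobordism $W$ is orientable, since $M$ is and $\pi_1(M)\to\pi_1(W)$ is onto, so $M^+$ is orientable.

The map $\pi_1(\partial M^+)\to\pi_1(M^+)$ is again onto. Therefore the double of $M^+$ has fundamental group $\pi_1(K)/P$. Its Euler characteristic is $2\chi(M^+)=2\chi(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
Let $G$ be the Coxeter group, with finite Coxeter generating set $S$. Call a subset of $S$ \emph{spherical} if it generates a finite subgroup. Bestvina \cite{Bes} constructed a compact acyclic polyhedron $B$ of dimension $\vcd(G)=2$, with subpolyhedra $B_s$ for $s\in S$, such that for nonempty $I\subseteq S$ the intersection $\bigcap_{s\in I}B_s$ is acyclic if $I$ is spherical and is empty otherwise. Form the space
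\[
\mathcal U:=(G\times B)/{\sim},
\]
where the relation is generated by $(g,b)\sim(gs,b)$ for $b\in B_s$. It is an acyclic $2$-dimensional polyhedron on which $G$ acts properly and cocompactly; see \cite{Bes} and \cite[Chapter~8]{Dav}. So $K:=\mathcal U/\pi$ is a finite $2$-complex, and $P:=\pi_1(\mathcal U)$ is a normal subgroup of $\pi_1(K)$ with quotient $\pi$.

List the elements of $G$ in order of nondecreasing word length $\ell$. For $g\neq1$, the chamber $gB$ meets the union of the earlier chambers in
\[
g\Big(\bigcup_{s\in I(g)}B_s\Big),\qquad\text{where } I(g):=\{s\in S\mid\ell(gs)<\ell(g)\},
\]
and $I(g)$ is nonempty and spherical \cite[Sections~4.7 and~8.1]{Dav}. This intersection is connected, since the sets $B_s$ in the union are connected and have a common point. By van Kampen's theorem and induction, $P$ is generated by the images of the groups $\pi_1(gB)$, with suitable base paths.

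Each $\pi_1(gB)$ is finitely generated and perfect, and there are finitely many $\pi$-orbits of chambers. So $P$ is the normal closure in $\pi_1(K)$ of a finitely generated perfect subgroup. By Lemma~\ref{lem:omega} and Corollary~\ref{cor:complex}, the space $K^+$ is homotopy equivalent to a compact, orientable $4$-manifold. The universal cover of $K^+$ has the homology of $\mathcal U$, so it is contractible.
\end{proof}

\begin{corollary}\label{cor:surfaces}
Let $\Sigma$ be a compact, locally flat surface, properly embedded in $S^4$ or $D^4$, whose complement has fundamental group $G$. Let $P\subseteq G$ be $\omega$-perfect and the normal closure of a finite set. Then $G/P$ is the fundamental group of the complement of another locally flat proper embedding of $\Sigma$ in the same manifold, with the same boundary.
\end{corollary}

\begin{proof}
Let $\nu$ be a tubular neighbourhood of $\Sigma$ \cite[Section~9.3]{FQ}, and apply Theorem~\ref{thm:plus} to the exterior $M$. The meridians normally generate $G$, and hence $G/P$, so $M^+\cup\nu$ is simply connected. The cobordism $W\cup(\nu\times[0,1])$ shows that it has the homology of $M\cup\nu$. It is therefore a homotopy $4$-sphere, or a contractible manifold with boundary $S^3$. By Freedman's theorem \cite{Fre} it is homeomorphic to $S^4$, or to $D^4$ relative to the boundary.
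\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A complex of Bridson and Tweedale}

\begin{example}\label{ex:BT}
Write $x_1:=txt^{-1}$ and $y_1:=sys^{-1}$, and let $K$ be the presentation complex of
\[
G:=\langle x,t,y,s\mid x_1xx_1^{-1}=x^3,\ \ y_1yy_1^{-1}=y^4,\ \ x^2y^3=1\rangle.
\]
Let $P$ be the normal closure of $z:=x^2=y^{-3}$. The quotient
\[
\pi=\langle x,t\mid x^2,\,[x_1,x]\rangle*\langle y,s\mid y^3,\,[y_1,y]\rangle
\]
is one of the groups that Bridson and Tweedale introduced in connection with the D(2) problem \cite{BT}. The elements $s$ and $t$ generate a free subgroup of rank two, so $\pi$ is not good \cite{OA1}.

The elements $a:=x_1^2$ and $b:=y_1^3$ lie in $P$, and they satisfy $aza^{-1}=z^9$ and $bzb^{-1}=z^{64}$. Thus $[a,z]=z^8$ and $[b,z]=z^{63}$, and there is a homomorphism
\[
Q:=\langle a,b,z\mid z=[a,z]^8[b,z]^{-1}\rangle\longrightarrow P.
\]
The relation shows inductively that $z\in Q_n$ for every $n$. So $P$ is $\omega$-perfect by Lemma~\ref{lem:omega}\,\eqref{om4}.

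By Corollary~\ref{cor:complex}, the D(2) complex $K^+$ is homotopy equivalent to a compact $4$-manifold, and $\pi$ is the fundamental group of a closed, orientable $4$-manifold with Euler characteristic $2\chi(K)=0$. Doubling a thickening of the displayed presentation of $\pi$ gives Euler characteristic $2$.
\end{example}

\subsection{Comparison of the hypotheses}

The last two examples show that $\omega$-perfect groups lie strictly between locally perfect groups and perfect groups, even among normal closures of single elements in finitely presented groups.

\begin{example}\label{ex:baumslag}
Let $G:=\langle z,t\mid z=[tzt^{-1},z]\rangle$ and let $P$ be the normal closure of $z$, which is nontrivial by the Freiheitssatz. The group $Q:=\langle a,z\mid z=[a,z]\rangle$ maps to $P$ by $a\mapsto tzt^{-1}$ and $z\mapsto z$, and $z\in Q_\omega$. So $P$ is $\omega$-perfect. On the other hand $G$ is a torsion-free one-relator group, and hence is locally indicable \cite{How}. So $P$ contains no nontrivial finitely generated perfect subgroup.
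\end{example}

\begin{example}\label{ex:limit}
Let $G:=\langle z,s,t\mid z=[szs^{-1},tzt^{-1}]\rangle$ and let $P$ be the normal closure of $z$, again nontrivial by the Freiheitssatz. The quotient is the free group on $s$ and $t$. The group $P$ has generators $z_g:=gzg^{-1}$ indexed by this free group, and defining relations $z_g=[z_{gs},z_{gt}]$. In particular $P$ is perfect.

Each relation expresses $z_g$ in terms of generators whose indices have larger exponent sum. So in a finite subpresentation the relations can be eliminated one at a time, each together with a generator, leaving a free group. Every homomorphism from a finitely presented group to $P$ factors through one of these free groups. Free groups are residually nilpotent, so $\omega(P)=1$, and Theorem~\ref{thm:plus} does not apply to~$P$.
\end{example}

\end{document}
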